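\documentclass[11pt,reqno]{amsart}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\renewcommand{\AA}{\mathbb A}
\renewcommand{\O}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\Cur}{\mathcal C}
\newcommand{\TS}{\mathbf P}
\newcommand{\M}{\mathbf M}
\newcommand{\rr}{\mathbf r}
\newcommand{\dd}{\mathrm d}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar\partial}
\newcommand{\ox}{\otimes}
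\newcommand{\oms}{\omega^{\blacklozenge}}
\newcommand{\g}{\mathfrak g}
\newcommand{\ee}{\mathfrak e}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\coll}{coll}

\begin{document}

\title[Higher chiral algebras from prefactorization algebras]{Higher chiral algebras from\\ holomorphic prefactorization algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costello and Gwilliam showed that suitable holomorphic prefactorization algebras on $\CC$ determine vertex algebras. We prove a theorem of this kind in every dimension, at the level of cochains: each holomorphic prefactorization algebra on $\CC^n$ of positive energy determines a homotopy chiral algebra on $\AA^n$, in the polysimplicial model of Felder, Gui and Young. For such algebras this solves the problem, raised by those authors, of recovering higher vertex algebras from the smooth setting.

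The chiral operations are finite sums of integrals of factorization products against a universal family of currents on spaces of polydiscs. The binary operation is the operator product expansion, and the trivial prefactorization algebra gives the unit chiral algebra. We also prove a criterion for positive energy. It covers the higher Kac--Moody factorization algebras at every level, the enveloping algebras of holomorphic vector fields, and free fields.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The aim of this paper is to pass from the smooth description of a holomorphic field theory on $\CC^n$ to an algebraic one, in every dimension $n$. We first recall the two descriptions.

In complex dimension one, the algebraic description is by a vertex algebra or, equivalently, a translation-equivariant chiral algebra on $\AA^1$ \cite{BD}. Francis and Gaitsgory \cite{FG} defined chiral algebras in all dimensions using $\infty$-categories. Felder, Gui and Young \cite{FGY} then gave a definition on $\AA^n$ at the level of cochains, extending that of Malikov and Schechtman \cite{MS} for curves. Their \emph{homotopy polysimplicial chiral algebras} are $L_\infty$ algebras whose operations take a derived function on configuration space as an extra input. They constructed one example, the unit chiral algebra. Gui, Wang and Williams \cite{GWW} have since constructed free fields, by means of Feynman integrals, in a second model.

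The smooth description is by the prefactorization algebras of Costello and Gwilliam \cite{CG1,CG2}. Examples are much easier to come by there. Every local Lie algebra has an enveloping factorization algebra, and every perturbative quantum field theory has a factorization algebra of observables. For $n=1$, a theorem of \cite[Chapter 5]{CG1} turns holomorphic examples into vertex algebras. For $n\geq2$ the corresponding passage is raised as an open problem in \cite[\S1.3]{FGY}.

Two things stand in the way. First, one cannot simply take cohomology, as one does for $n=1$. The Dolbeault algebra of configuration space is not formal when $n\geq 2$ \cite{LYZ}, and a chiral algebra has a whole tower of higher operations, which must be produced coherently. Second, operator product expansions in the smooth setting are convergent infinite series, while chiral operations compose by finite sums. In dimension one the finiteness comes from a lower bound on conformal weights. That bound holds only in cohomology: already for free fields there are cochains of every negative weight.

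\subsection{Overview}

\subsubsection*{Holomorphic prefactorization algebras}
Such an algebra $F$ assigns a complex $F_r$ to the polydisc of radius $r$ in $\CC^n$. It assigns a product to each configuration of small polydiscs inside a large one, and the product depends holomorphically on the positions up to a specified homotopy. Rotations act, so there is a notion of weight. We say that $F$ has \emph{positive energy} if, for some $N$, the part of $F_r$ of weight less than $N$ becomes null-homotopic when the radius is increased. The \emph{complex of states} $V$ is the sum of the weight spaces of $\varinjlim_r F_r$. Precise definitions are in \S\ref{sec: setup}.

\subsubsection*{The chiral algebra of states}
Let $\oms=\omega_{\AA^n}[n-1]$. Translations make $V\ox\oms$ a complex of right $\D$-modules. Our main result is the following.

\begin{thm*}[Theorem \ref{thm: main}]
Every holomorphic prefactorization algebra $F$ on $\CC^n$ of positive energy determines a homotopy polysimplicial chiral algebra $\A(F)$ on $\AA^n$, whose underlying complex is a resolution of $V\ox\oms$. It is well defined up to $\infty$-quasi-isomorphism, and morphisms of prefactorization algebras induce $\infty$-morphisms. Its binary bracket is the operator product expansion of $F$. For the trivial prefactorization algebra it is the unit chiral algebra of \cite{FGY}.
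\end{thm*}

\subsubsection*{Polysimplices and polydiscs}
The polysimplicial model has one simplex, with coordinates $u^1_{ij},\dots,u^n_{ij}$, for each pair of points. A pole along $z^p_i=z^p_j$ is allowed only where $u^p_{ij}\neq0$. Our starting point is a geometric reading of this rule. Decorate a configuration of polydiscs by a point of the polysimplex, and require polydiscs $i$ and $j$ to have disjoint $p$-th projections whenever $u^p_{ij}\neq0$. Disjoint polydiscs always have some disjoint projection, so the decorations form a nonempty face, and the homotopy type is unchanged. Decorated configurations form an operad, and the elements of the polysimplicial model are differential forms on it.

In \S\ref{sec: currents} we construct currents $c_k$ on these spaces, of dimension $2n(k-1)-1$, which satisfy the $L_\infty$ relations. If $Y$ is the Dolbeault form that encodes the products of $F$, then Stokes' theorem gives the $L_\infty$ relations for the operations
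\begin{equation}\label{eq: rough}
\ell_k(\tau;a_1,\dots,a_k)(x)=\int_{c_k}\tau(x+z,u)\wedge Y(z;a_1,\dots,a_k).
\end{equation}

\subsubsection*{From convergent to finite expansions}
The operations \eqref{eq: rough} are not algebraic. In \S\ref{sec: analytic} we place them in an operad of \emph{analytic chiral operations}, which compose by convergent Taylor series. Positive energy says that, inside this operad, $F$ is homotopy equivalent to its part of weight at least $N$. We transfer the $L_\infty$ structure there. Multiplication by a coordinate lowers the weight, so now every Taylor series terminates, and the transferred operations are chiral operations in the sense of \cite{FGY}. This is carried out in \S\ref{sec: proof}.

\subsubsection*{Examples}
In \S\ref{sec: examples} we show that $F$ has positive energy if it is filtered by compactly supported Dolbeault complexes with suitable weights. This gives, for every $n$, a chiral algebra for each Lie algebra $\g$ and each level $\theta\in\Sym^{n+1}(\g^*)^\g$, and chiral algebras of vector fields and of free fields. For finite filtrations no condition on weights is needed, which is the case relevant to perturbation theory.

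\subsection{Relation to vertex algebras and holomorphic field theories}
The form $Y$ and the theorem for $n=1$ are due to Costello and Gwilliam \cite[Chapter 5]{CG1}. Other versions of that theorem are in \cite{Bruegmann,Nishinaka}. In higher dimensions the polydisc operations and their cohomology are surveyed in \cite{GW2}, and Griffin \cite{Griffin} gives axioms for higher vertex algebras at the level of cohomology. The idea that higher brackets of local operators are integrals over configuration space is familiar in physics \cite{BGKWY,GKW,BGWW}.

Several of our tools are also borrowed. Maps from the $L_\infty$ operad to chains on little discs go back to Cohen's calculations \cite{Cohen}. Labelling each pair of points by a direction which separates them is the idea of Berger's complete graph operad \cite{Berger}. Telescopes are used to build homotopy algebras on colimits in \cite{AS}. What is new here is the pairing of the polysimplicial model with polydisc currents, the analytic operad, and the passage from it to algebraic operations.

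We note the limits of the result. Our hypothesis concerns the whole part of low weight at the level of cochains, whereas \cite{CG1} assumes vanishing of cohomology weight by weight. On the other hand, we need no finiteness of weight spaces and no independence of the radius. We do not claim an equivalence of categories, and we make no comparison with the $\infty$-category of \cite{FG} or with the formulas of \cite{GWW}.

\subsection{Notations}
\begin{enumerate}[-]
\item $X=\AA^n$, over $\CC$, also regarded as $\CC^n$; \ $\omega=\omega_X$ and $\oms=\omega[n-1]$
\item $I$ --- a nonempty finite set; \ $z^p_i$, for $i\in I$ and $1\leq p\leq n$ --- coordinates on $X^I$
\item $\Delta:X\to X^I$ --- the diagonal; \ $\Conf_I\subset X^I$ --- the configuration space
\item $I/B$ --- the set obtained from $I$ by collapsing a subset $B$ to a point $\star$
\item $\Hol(U)$ --- the Fr\'echet space of holomorphic functions on an open set $U$
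\item $\Mult((E_i);E)$ --- the space of bounded multilinear maps
\end{enumerate}
Degrees are cohomological, a current of dimension $d$ has degree $-d$, and the Koszul sign rule is always in force. A vector has \emph{weight} $w$ if $g\in S^1$ acts on it by $g^w$. The circle acts on functions and forms by $(g^{-1})^*$, so $z^p$ and $\dd z^p$ have weight $-1$. Our conventions for topological vector spaces and induced $\D$-modules are in Appendix \ref{sec: conventions}.

\section{The polysimplicial model and prefactorization algebras}\label{sec: setup}

\subsection{Forms on polysimplices}\label{sec: forms}
An \emph{edge} of $I$ is a two-element subset $e=\{i,j\}$. We write $z^p_e=z^p_i-z^p_j$; the sign will not matter. Let $\Omega_I$ be the algebra of polynomial differential forms on the product $\prod_e\triangle_{n-1}$ of simplices, where the factor $e$ has barycentric coordinates $u^1_e,\dots,u^n_e$. Its differential is $\dd_u$. The ideal $J^p_e=\langle u^p_e,\dd u^p_e\rangle$ consists of the forms vanishing on the face $u^p_e=0$.

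The polysimplicial model $\TS^I$ consists of those $\tau\in\CC[z^p_i,1/z^p_e]\ox\Omega_I$ whose restriction to the face $u^p_e=0$ has no pole along $z^p_e=0$, for all $e$ and $p$. It is a dg algebra and a left $\D_{X^I}$-module, and it represents the derived direct image of $\O_{\Conf_I}$ \cite[\S2.2]{FGY}.

A \emph{pole set} on $I$ is a set $S$ of pairs $(e,p)$. Put
\[
\O_S=\CC[z^p_i]\bigl[1/z^p_e:(e,p)\in S\bigr],\qquad J_S=\bigcap_{(e,p)\in S}J^p_e,\qquad J_\emptyset=\Omega_I .
\]

\begin{lem}\label{lem: split}
There are graded subspaces $W_S\subset\Omega_I$ such that $J_S=\bigoplus_{S'\supset S}W_{S'}$ for all $S$, and $\TS^I=\bigoplus_S\O_S\ox W_S$.
\end{lem}
\begin{proof}
First take one simplex. For nonempty $Q\subset\{1,\dots,n\}$, let $\triangle^Q$ be the face on which $u^p=0$ for all $p\notin Q$. By Sullivan's extension lemma \cite[\S10]{FHT}, a form on $\triangle^Q$ vanishing on its boundary extends to a form on $\triangle_{n-1}$ vanishing on each face $u^p=0$ with $p\in Q$. Choose these extensions linearly, call their span $W_Q$, and put $W_\emptyset=0$. Forms in $W_Q$ restrict to zero on $\triangle^{Q'}$ unless $Q\subset Q'$. By induction over the faces, $\bigoplus_{Q\subset Q'}W_Q$ therefore restricts isomorphically onto the forms on $\triangle^{Q'}$. So the $W_Q$ decompose all forms, and those with $p\in Q$ span the ideal of the face $u^p=0$. Taking tensor products over the edges gives the first claim.

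Now write $\tau=\sum f_b\ox b$, where $b$ runs over bases of the $W_S$. For $b\in W_S$, the boundary conditions say exactly that $f_b$ has no pole along $z^p_e=0$ when $(e,p)\notin S$. This means $f_b\in\O_S$.
\end{proof}

Thus $\TS^I=\sum_S\O_S\ox J_S$. Moreover, linear maps on the spaces $\O_S\ox J_S$ define a linear map on $\TS^I$ provided that they agree on $\O_S\ox J_{S'}$ whenever $S\subset S'$.

For $B\subset I$, define $\circ_B:X^{I/B}\times X^B\to X^I$ by
\[
(z\circ_Bz')_i=z_\star+z'_i\quad(i\in B),\qquad (z\circ_Bz')_i=z_i\quad(i\notin B).
\]
Define the \emph{collapse} $\Omega_I\to\Omega_{I/B}\ox\Omega_B$ by sending $u_e$ to $1\ox u_e$ if $e\subset B$, and otherwise to $u_{\bar e}\ox1$, where $\bar e$ is the image of $e$ in $I/B$. In the same way a pole set $S$ induces pole sets $S/B$ on $I/B$ and $S|B$ on $B$. The collapse sends $J_S$ into $J_{S/B}\ox J_{S|B}$.

\subsection{Homotopy chiral algebras}
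Let $A_i$ and $A$ be complexes of right $\D$-modules on $X$. A \emph{chiral operation} $(A_i)_{i\in I}\to A$ is an element of the complex
\[
\Hom_{\D_{X^I}}\bigl(\TS^I\ox_\O\boxtimes_{i\in I}A_i,\ \Delta_*A\bigr).
\]
These compose as in \cite[\S4]{FGY}, and form a dg coloured operad. (Only one colour is used there, but the formulas are the same.) A \emph{homotopy chiral algebra} is an $L_\infty$ algebra in this operad \cite[\S3.4]{FGY}.

We encode an $L_\infty$ structure on $A$ by graded symmetric operations $\ell_I$ of degree one on $A[1]$, for $|I|\geq2$, such that
\begin{equation}\label{eq: MC}
\dd\ell_I+\sum_{B\subsetneq I,\ |B|\geq2}\ell_{I/B}\circ_B\ell_B=0 .
\end{equation}
We write $\ell_k$ when $I=\{1,\dots,k\}$, and $\mu_k$ for the corresponding operation on $A$. This definition, and that of an $\infty$-morphism, make sense in any dg coloured operad. An $\infty$-morphism of homotopy chiral algebras is an \emph{$\infty$-quasi-isomorphism} if its unary component is a quasi-isomorphism.

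The main theorem of \cite{FGY} provides a homotopy chiral algebra structure on $\oms$ whose binary bracket is the iterated residue along $z_1=z_2$, followed by integration over the simplex. We call $\oms$, with any such structure, the \emph{unit chiral algebra}.

\subsection{Holomorphic prefactorization algebras}
For positive radii $\rr=(r_i)_{i\in I}$ and $s$, and a pole set $S$, let $U_S(\rr|s)\subset X^I$ be the open set defined by
\[
|z^p_i|+r_i<s\quad\text{for all }i,p,\qquad |z^p_e|>r_i+r_j\quad\text{for all }(e,p)\in S,\ e=\{i,j\}.
\]
Let $\Conf(\rr|s)$ be the union of the $U_S(\rr|s)$ over those $S$ in which every edge occurs. It is the space of positions of polydiscs of radii $r_i$, with disjoint closures, inside the polydisc of radius $s$. Let $\rr/B$ be the tuple on $I/B$ which has some radius $t$ at $\star$. By the triangle inequality,
\begin{equation}\label{eq: nest}
U_{S/B}(\rr/B\,|\,s)\circ_BU_{S|B}(\rr|_B\,|\,t)\subset U_S(\rr|s),
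\end{equation}
and likewise for $\Conf$.

\begin{defn}\label{def: pfa}
A \emph{holomorphic prefactorization algebra} on $\CC^n$ consists of complexes $(F_r,\dd_F)$ of convenient vector spaces, for $r>0$, with the following structures.
\begin{enumerate}[(a)]
\item Bounded multilinear cochain maps $m_z:(F_{r_i})_{i\in I}\to F_s$, depending smoothly on $z\in\Conf(\rr|s)$. They are symmetric, and $m_{z\circ_Bz'}=m_z\circ_\star m_{z'}$. We write $\iota:F_r\to F_s$ for the unary map $m_0$.
\item Bounded operators $T_p,\bar T_p$ of degree $0$ and $\eta_p$ of degree $-1$ on each $F_r$, for $1\leq p\leq n$. They graded commute with each other, are derivations of all the $m_z$, and satisfy
\[
[\dd_F,T_p]=0,\qquad[\dd_F,\eta_p]=\bar T_p,\qquad\frac{\del m_z}{\del z^p_i}=m_zT_{p,i},\qquad\frac{\del m_z}{\del\bar z^p_i}=m_z\bar T_{p,i}.
\]
The subscript $i$ indicates the input on which an operator acts.
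\item Smooth actions of $S^1$ on the complexes $F_r$, such that $g\,m_z=m_{gz}\,g^{\ox I}$. The operators $T_p$ have weight $1$, and $\bar T_p,\eta_p$ have weight $-1$.
\end{enumerate}
A morphism is a family of bounded cochain maps commuting with all of this.
\end{defn}

This is what one obtains by restricting to polydiscs a rotation-equivariant, holomorphically translation-invariant prefactorization algebra \cite[Chapter 5]{CG1} with values in convenient vector spaces. The \emph{trivial} algebra has $F_r=\CC$, and a unit of $F$ gives a morphism $\CC\to F$.

Following \cite{CG1}, define a form of total degree zero on $\Conf(\rr|s)$, with values in multilinear maps, by
\[
Y=m_z\circ\exp\Bigl(\sum_{i,p}\dd\bar z^p_i\,\eta_{p,i}\Bigr).
\]

\begin{lem}\label{lem: Y}
The form $Y$ is symmetric and $S^1$-invariant, and $\circ_B^*Y=Y\circ_\star Y$. As operators on vector-valued forms in $z$,
\[
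(\dd_z+\dd_F)\,Y=Y\Bigl(\dd_z+\dd_F+\sum_{i,p}\dd z^p_i\,T_{p,i}\Bigr),\qquad T_p\,Y=Y\sum_iT_{p,i}.
\]
\end{lem}
\begin{proof}
Symmetry and invariance follow from (a) and (c). The composition rule and the last identity hold because $\eta_p$ and $T_p$ are derivations. Omitting indices, (b) gives
\[
(\dd_z+\dd_F)m_z=m_z(\dd_z+\dd_F+\dd z\,T+\dd\bar z\,\bar T),\qquad(\dd_F+\dd\bar z\,\bar T)e^{\dd\bar z\,\eta}=e^{\dd\bar z\,\eta}\dd_F.
\]
The exponential commutes with $\dd_z$ and $\dd z\,T$, so the remaining identity follows.
\end{proof}

\subsection{Positive energy}
Integration of the circle action against the distribution $\sum_{w<N}g^{-w}$ is a bounded projection on $F_r$. It gives a decomposition of complexes $F_r=F_r^{<N}\oplus F_r^{\geq N}$, which is preserved by $\iota$. Note that $T_p$ preserves $F_r^{\geq N}$.

\begin{defn}
The algebra $F$ has \emph{positive energy} if there is an integer $N$ with the following property. For every $r$ there is $s>r$ such that $\iota:F_r^{<N}\to F_s^{<N}$ is null-homotopic by a bounded homotopy.
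\end{defn}

By averaging, the homotopies can be taken equivariant. If $N$ has this property, so does every smaller integer.

\section{Main result: The chiral algebra of a prefactorization algebra}\label{sec: main}

\subsection{States and operator products}
Let $F_{r,w}\subset F_r$ be the subspace of weight $w$. The \emph{complex of states} is
\[
V=\bigoplus_{w\in\mathbb Z}\varinjlim_rF_{r,w},
\]
with no topology. The operators $T_p$ act on it. The connection $\del_p+T_p$ makes $V\ox\O_X$ a complex of left $\D$-modules, and so $V\ox\oms$ is a complex of right $\D$-modules.

Take $I=\{1,2\}$ and write $z=z_1-z_2$. Let $\tau\in\TS^I$ be a closed element depending only on $z$ and $u$, and let $a,b\in F_r$ be cocycles of pure weight. For large $\varrho$ and $s$, the sphere $\Sigma=\{|z_1|=\varrho,\ z_2=0\}$ lies in $\Conf(r,r|s)$. Choose a partition of unity $\sigma^1,\dots,\sigma^n$ on $\Conf(r,r|s)$, invariant under the torus $(S^1)^n$, with $\sigma^p$ supported where $|z^p|>2r$. By Lemma \ref{lem: split}, substituting $\sigma$ for $u$ in $\tau$ gives a smooth form $\sigma^*\tau$. Its antiholomorphic part is a Dolbeault representative of the class of $\tau$. Put
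\begin{equation}\label{eq: OPE}
a_\tau b=\nu\int_\Sigma\sigma^*\tau\wedge\dd z^1\cdots\dd z^n\wedge Y(a,b),\qquad\nu=\pm(2\pi i)^{-n}.
\end{equation}
The sign of $\nu$ depends only on $n$ and is fixed in \S\ref{sec: unit}. By Lemma \ref{lem: Y} and Stokes' theorem, $a_\tau b$ is a cocycle in $V$. The classes $a_\tau b$ are the modes of the \emph{operator product expansion} of $F$.

\subsection{The main theorem}

\begin{thm}\label{thm: main}
Let $F$ be a holomorphic prefactorization algebra on $\CC^n$ of positive energy, with complex of states $V$. The construction of \S\ref{sec: transfer} gives a homotopy chiral algebra $\A(F)$ on $\AA^n$ and a quasi-isomorphism of $\D$-modules $\A(F)\to V\ox\oms$. The operations commute with translations and preserve weights. Moreover:
\begin{enumerate}[(1)]
\item Up to $\infty$-quasi-isomorphism, $\A(F)$ is independent of all choices. A morphism $F\to F'$ of algebras of positive energy gives an $\infty$-morphism $\A(F)\to\A(F')$, which induces the natural map on cohomology.
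\item Let $\dd\mathbf z$ be the standard generator of $\oms$. On cohomology, the binary bracket is
\[
\mu_2\bigl(\tau\cdot(a\,\dd\mathbf z)\boxtimes(b\,\dd\mathbf z)\bigr)=\pm\sum_{\beta\in\mathbb Z_{\geq0}^n}(a_{z^\beta\tau}b)\,\dd\mathbf z\ox\frac{\lambda_1^\beta}{\beta!}.
\]
Here $\lambda_1$ stands for $\del_{z_1}$, the sum is finite, and the sign depends only on $n$ and the degrees of $\tau,a,b$.
\item There is an $\infty$-quasi-isomorphism from $\A(\CC)$ to the unit chiral algebra $\oms$. In particular, if $F$ is unital then $\A(F)$ receives an $\infty$-morphism from a resolution of the unit chiral algebra.
\end{enumerate}
\end{thm}

The proof is given in \S\ref{sec: proof}, after preparations in \S\ref{sec: currents} and \S\ref{sec: analytic}.

\begin{rem}
For $n=1$ the differential of $\TS^I$ vanishes, so $H(\A(F))$ is a strict translation-equivariant chiral algebra. Taking $\tau=z^j$ in \eqref{eq: OPE} gives, up to the sign of $\nu$, the modes $\frac1{2\pi i}\oint z^jm_{(z,0)}(a,b)\,\dd z$. So for unital $F$ we recover the vertex operators of \cite{CG1}. For $n\geq2$, polynomials $\tau$ give a $\lambda$-bracket of degree $1-n$, and the propagator gives the normally ordered product.
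\end{rem}

\section{The operad of polysimplicial currents}\label{sec: currents}

\subsection{Currents}
For an $S^1$-invariant open set $U\subset X^I$, let $\Cur(U)$ be the complex of $S^1$-invariant currents with compact support in $U$. By de Rham's theorem and averaging over the circle, it computes $H_*(U;\CC)$. Put
\[
\K(I)=\Hom\bigl(\Omega_I,\Cur(X^I)\bigr).
\]
An element of $\K(I)$ is a functional on forms in $z$ and $u$. Let $\circ_B^*$ act on such forms by pullback in $z$ and collapse in $u$. The formula $\kappa\circ_B\kappa'=(\kappa\ox\kappa')\,\circ_B^*$ makes $\K$ a dg operad.

Let $K(\rr|s)\subset\K(I)$ be the subcomplex of those $\kappa$ such that
\begin{equation}\label{eq: support}
\kappa(J_S)\subset\Cur\bigl(\Conf(\rr|s)\cap U_S(\rr|s)\bigr)\qquad\text{for every pole set }S.
\end{equation}
It is enough to impose this when $S$ has at most one element. These subcomplexes grow when $s$ increases or the $r_i$ decrease. By \eqref{eq: nest}, they are closed under composition when the intermediate radii match.

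\begin{lem}\label{lem: forget}
The map $K(\rr|s)\to\Cur(\Conf(\rr|s))$, $\kappa\mapsto\kappa(1)$, is a homotopy equivalence.
\end{lem}
\begin{proof}
Write $U=\Conf(\rr|s)$. For $e=\{i,j\}$ let $U^p_e\subset U$ be the set where $|z^p_e|>r_i+r_j$. For each $e$ these sets cover $U$. Choose a subordinate invariant partition of unity $(\sigma^p_e)_p$. For $\gamma\in\Cur(U)$, define $\gamma^\sigma\in K(\rr|s)$ by $\gamma^\sigma(\alpha)=\pm\sigma^*\alpha\wedge\gamma$. Then $\gamma\mapsto\gamma^\sigma$ is a chain map, and $\gamma^\sigma(1)=\gamma$.

Consider the maps of dg algebras
\[
\Phi_t:\Omega_I\to\Omega^\bullet(U)^{S^1}\ox\Omega_I,\qquad u\mapsto tu+(1-t)\sigma .
\]
Let $H$ be the homotopy between $\Phi_0$ and $\Phi_1$ obtained by treating $t$ as a coordinate and integrating over $[0,1]$. Each $\kappa$ extends to $\Omega^\bullet(U)^{S^1}\ox\Omega_I$, since currents can be multiplied by forms. We have $\kappa\Phi_1=\kappa$ and $\kappa\Phi_0=\kappa(1)^\sigma$. If $\alpha\in J^p_e$, then $H\alpha$ is a finite sum of tensors in which either the second factor lies in $J^p_e$ or the first is supported in $U^p_e$. Hence $\kappa H$ satisfies \eqref{eq: support}, and $\kappa\mapsto\pm\kappa H$ is the required homotopy.
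\end{proof}

\subsection{The telescope}
To compose operations we must match radii, and we do this with a mapping telescope. Let $\Theta$ be the complex of cellular chains of a ray. It has a basis of \emph{cells} $v_r$ in degree $0$ and $q_r$ in degree $-1$, for integers $r\geq1$, with $\dd q_r=v_r-v_{r+1}$. Both $v_r$ and $q_r$ have \emph{radius} $r$. For a sequence of complexes $C_r$ with maps $\iota:C_r\to C_{r+1}$, put
\[
\Tel C=\bigoplus_r(v_rC_r\oplus q_rC_r),\qquad\dd(q_ra)=v_ra-v_{r+1}\iota a-q_r\dd a,\qquad \dd(v_ra)=v_r\dd a .
\]
This is the cone of $1-\iota$ on $\bigoplus_rC_r$, and it is quasi-isomorphic to $\varinjlim C_r$.

The complexes $\Hom(\Theta^{\ox I},\Theta\ox\K(I))$ form a dg operad. For $|I|\geq2$, let $\E(I)$ consist of those elements whose matrix entry from cells of radii $\rr$ to a cell of radius $s$ always lies in $K(\rr|s)$. By the properties of $K(\rr|s)$ noted above, $\E$ is closed under the differential and under composition. We adjoin an identity in arity one.

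\begin{prop}\label{prop: homology}
There are isomorphisms $H^{-d}(\E(I))\cong H_d(\Conf_I;\CC)$, compatible with permutations of $I$.
\end{prop}
\begin{proof}
Evaluate at $1\in\Omega_I$ and apply the augmentation $\Theta\to\CC$ to the output. This gives a chain map $\E(I)\to\Hom(\Theta^{\ox I},\Cur(\Conf_I))$, whose target has the stated cohomology. Filter both sides by the number of cells $q_r$ among the inputs. The filtration is finite. The associated graded map is a product, over tuples of input cells, of the maps
\[
\Tel_sK(\rr|s)\to\Cur(\Conf_I).
\]
By Lemma \ref{lem: forget}, the source computes the homology of $\bigcup_s\Conf(\rr|s)$. The inclusion of this union in $\Conf_I$ is a homotopy equivalence, because every configuration can be dilated into it by a continuously chosen factor.
\end{proof}

\subsection{The fundamental currents}

\begin{prop}\label{prop: c}
There are symmetric elements $c_I\in\E(I)$ of degree $1-2n(|I|-1)$, for $|I|\geq2$, which satisfy \eqref{eq: MC} and such that $c_2$ represents $\nu$ times the class of the sphere in $H_{2n-1}(\Conf_2)$. Any two such families are related by an $\infty$-morphism in $\E$ whose unary component is the identity.
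\end{prop}
\begin{proof}
For $k\geq2$, the $S_k$-invariant part of $H_d(\Conf_k;\CC)$ is the homology of the unordered configuration space of $\mathbb R^{2n}$. It is one-dimensional for $d=0$ and $d=2n-1$, and zero otherwise \cite{Cohen}. Taking invariants is exact, so we may work with invariant elements throughout.

Choose an invariant cycle $c_2$ in the given class. Suppose $k\geq3$ and the $c_l$ with $l<k$ have been found. Then the sum in \eqref{eq: MC} is an invariant cycle of dimension $2n(k-1)-2>2n-1$. It is therefore a boundary, and this defines $c_k$.

Given two families, the obstruction to finding the $k$-ary component of an $\infty$-morphism is an invariant cycle of dimension $2n(k-1)-1$. For $k=2$ it is the difference of the two choices of $c_2$, which is a boundary. For $k\geq3$ its dimension exceeds $2n-1$.
\end{proof}

The currents $c_I$ depend only on $n$. If $\E$ acts on a complex $M$, they act on $M[2n]$ with degree one, and so make $M[2n-1]$ an $L_\infty$ algebra.

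\section{Analytic chiral operations}\label{sec: analytic}

\subsection{Definition}
A \emph{radial space} $M$ is a sequence of graded convenient vector spaces $M^{(r)}$, for integers $r\geq1$, with smooth $S^1$-actions. A \emph{unary operation} $M\to M'$ assigns to each $r$ a finite sum
\[
\sum_{r'\geq r,\ \beta}\psi_{r,r',\beta}\,\del^\beta,
\]
where $\beta\in\mathbb Z^n_{\geq0}$ and $\psi_{r,r',\beta}:M^{(r)}\to M'^{(r')}$ is bounded and of weight $-|\beta|$. Unary operations compose as differential operators with constant coefficients. A \emph{radial complex} is a radial space with a unary operation $D$ of degree one such that $D^2=0$.

\begin{defn}\label{def: analytic}
Let $|I|\geq2$. An \emph{analytic chiral operation} $\phi:(M_i)_{i\in I}\to M$ between radial complexes consists of linear maps
\[
\phi_S:\Hol\bigl(U_S(\rr|s)\bigr)\ox J_S\to\Mult\bigl((M_i^{(r_i)});M^{(s)}\bigr),
\]
for all positive integral radii $\rr,s$ and all pole sets $S$, such that:
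\begin{enumerate}[(i)]
\item for each $\alpha\in J_S$, the map $f\mapsto\phi_S(f\ox\alpha)$ is bounded and $S^1$-equivariant;
\item if $S\subset S'$ and $\alpha\in J_{S'}$, then $\phi_S(f\ox\alpha)=\phi_{S'}(f|_{U_{S'}}\ox\alpha)$;
\item for fixed $\rr$, the maps vanish for all but finitely many $s$.
\end{enumerate}
\end{defn}

To compose $\phi$, of arity $I/B$, with $\psi$, of arity $B$, fix an intermediate radius $t$ and forms $\alpha'\in J_{S/B}$ and $\alpha''\in J_{S|B}$. The bilinear map
\[
(f',f'')\mapsto\pm\phi_{S/B}(f'\ox\alpha')\circ_\star\psi_{S|B}(f''\ox\alpha'')
\]
is bounded. By Lemma \ref{lem: extend} it extends uniquely to a bounded linear map on $\Hol(U_{S/B}\times U_{S|B})$. We define $(\phi\circ_B\psi)_S(f\ox\alpha)$ by applying these extensions to $\circ_B^*(f\ox\alpha)$, which makes sense by \eqref{eq: nest}, and summing over $t$. The sum is finite by (iii).

Composition with a term $\psi\,\del^\beta$ of a unary operation is defined as follows. At the input $i$, apply $\psi$ to that input and $\del_{z_i}^\beta$ to $f$. At the output, apply $\psi$ to the output and $(\sum_i\del_{z_i})^\beta$ to $f$. In both cases $f$ is also restricted to a smaller open set, which is possible because $r'\geq r$.

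Conditions (i)--(iii) are preserved. Composition is associative, because $\circ_B$ and the collapse are associative and the extensions are unique. The differential of $\phi$ is its graded commutator with the operators $D$ and $\dd_u$. In this way radial complexes are the colours of a dg operad.

\subsection{Algebraization}
For a radial complex $M$, let $M^{\rm fin}$ be the direct sum of the weight spaces of all the $M^{(r)}$, and put
\[
L_M=M^{\rm fin}[x^1,\dots,x^n].
\]
This is a free $\O_X$-module. Unary operations act on these modules as differential operators. In particular $D$ makes $L_M$ a complex, and we obtain a complex of right $\D$-modules $(L_M)_\D=L_M\ox_\O\D$. We say that $M$ is \emph{bounded below} if the weights occurring in $M^{\rm fin}$ are bounded below.

Let $\phi$ be an analytic operation. If $f\in\O_S$, then $f(x+z)=f((x+z_i)_{i\in I})$ is a polynomial in $x$ with coefficients in $\O_S$, and these coefficients are holomorphic on $U_S(\rr|s)$. For $\alpha\in J_S$ and $a_i\in M_i^{\rm fin}$, put
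\begin{equation}\label{eq: alg}
\phi^\alg\bigl(f\ox\alpha\ox(a_i)\bigr)(x)=\sum_s\phi_S\bigl(f(x+z)\ox\alpha\bigr)\bigl((a_i)\bigr).
\end{equation}
By equivariance the right side lies in $L_M$. By Lemma \ref{lem: split} and (ii), this defines a linear map $\phi^\alg:\TS^I\ox_\O\boxtimes_iL_{M_i}\to L_M$. It commutes with translations and preserves weights, where $x^p$ has weight $-1$.

\begin{prop}\label{prop: alg}
The assignments $M\mapsto(L_M)_\D$ and $\phi\mapsto\phi^\alg$ define a map of dg coloured operads, from analytic operations between bounded below radial complexes to polysimplicial chiral operations.
\end{prop}
\begin{proof}
We use the description of chiral operations between induced modules in Lemma \ref{lem: induced}.

Write $f(x+z)=\sum_\delta x^\delta f_\delta(z)$, a finite sum. For a polynomial $G$ on $X^I$, Taylor's formula gives
\begin{equation}\label{eq: moments}
\phi^\alg(Gf\ox\alpha\ox a)=\sum_\beta(\del^\beta G)|_\Delta\cdot l_\beta,\qquad l_\beta=\frac1{\beta!}\sum_{\delta,s}x^\delta\,\phi_S(z^\beta f_\delta\ox\alpha)(a).
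\end{equation}
We may assume that $f$ and the inputs $a$ have pure weight. Then $\phi_S(z^\beta f_\delta\ox\alpha)(a)$ has weight $w_\delta-|\beta|$, with $w_\delta$ independent of $\beta$. Since $M$ is bounded below, only finitely many $l_\beta$ are nonzero. So $\phi^\alg$ is a chiral operation.

Compatibility with permutations, with unary operations and with the differential is immediate from \eqref{eq: alg}. It remains to treat $\phi\circ_B\psi$ when both arities are at least two. Both sides commute with translations, so we may evaluate at $x=0$. It is enough to consider $f=f'f''$ and $\alpha=\alpha'\alpha''$, where $f''\ox\alpha''\in\O_{S|B}\ox J_{S|B}$, and where the poles of $f'$ and the variables of $\alpha'$ belong to edges not contained in $B$.

Let $t$ be the intermediate radius and let $z\in U_{S/B}$. The function $f'(z\circ_Bz')$ is holomorphic in $z'$ on the whole polydisc $|z'^p_i|<t-r_i$, $i\in B$, by the triangle inequality. Hence
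\[
f(z\circ_Bz')=\sum_{\beta,\delta}\frac1{\beta!}\,z_\star^\delta\,(\del^\beta f')(z\circ_B0)\cdot z'^\beta f''_\delta(z'),
\]
where $\del^\beta$ acts in the variables of $B$. The series converges in $\Hol(U_{S/B}\times U_{S|B})$. The extension defining $\phi\circ_B\psi$ is continuous, so it can be applied term by term. The inner operation is then evaluated on $z'^\beta f''_\delta\ox\alpha''$. Its output lies in a bounded below complex, so only finitely many terms survive. They add up to
\[
\sum_\beta\phi^\alg\bigl(\coll(\del^\beta f'\ox\alpha')\ox l_\beta\ox(\text{other inputs})\bigr)
\]
at $x=0$, where $l_\beta$ are the coefficients \eqref{eq: moments} of $\psi^\alg$. This is the composite of Lemma \ref{lem: induced}(2).
\end{proof}

\subsection{The action of currents}\label{sec: action}
Let $F$ be any holomorphic prefactorization algebra. Let $\Lambda$ be the exterior algebra on generators $\dd x^1,\dots,\dd x^n$ of degree $1$ and weight $-1$. Define a radial complex $\M=\M(F)$ by
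\[
\M^{(r)}=\Lambda\ox(v_rF_r\oplus q_rF_r),\qquad D=\dd_{\Tel}+\sum_p\dd x^p(\del_p+T_p).
\]

Let $\kappa\in K(\rr|s)$, and take $I=\{1,\dots,k\}$. For $f\in\Hol(U_S(\rr|s))$, $\alpha\in J_S$, $\xi_i\in\Lambda$ and $a_i\in F_{r_i}$, put
\begin{multline}\label{eq: action}
\phi_\kappa(f\ox\alpha)(\xi_1a_1,\dots,\xi_ka_k)\\
=\Bigl\langle\kappa(\alpha),\ f(z)\,Y\bigl(\xi_1(\dd x+\dd z_1)\,a_1,\dots,\xi_k(\dd x+\dd z_k)\,a_k\bigr)\Bigr\rangle\in\Lambda\ox F_s .
\end{multline}
The pairing is in the variables $z$. It is defined because, by \eqref{eq: support}, the current $\kappa(\alpha)$ has compact support in the set where both $f$ and $Y$ are defined.

\begin{prop}\label{prop: action}
Applying \eqref{eq: action} to each matrix entry gives a map of dg operads from $\E$ to the analytic chiral operations on $\M$. A morphism $F\to F'$ intertwines these actions.
\end{prop}
\begin{proof}
Conditions (ii) and (iii) of Definition \ref{def: analytic} are clear. The map \eqref{eq: action} is bounded since $Y$ is smooth. It is equivariant since $Y$ and $\kappa(\alpha)$ are invariant.

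For composition, $\phi_{\kappa\circ_B\kappa'}$ pairs $\kappa\ox\kappa'$ with the pullback of the integrand by $\circ_B$. We have $\circ_B^*Y=Y\circ_\star Y$, and for $i\in B$ the form $\dd x+\dd z_i$ pulls back to $(\dd x+\dd z_\star)+\dd z'_i$. The resulting expression is bounded and linear in $\circ_B^*f\in\Hol(U_{S/B}\times U_{S|B})$. On product functions it equals $\phi_\kappa\circ_B\phi_{\kappa'}$, by Fubini's theorem for currents. The two are therefore equal, by uniqueness in Lemma \ref{lem: extend}.

For the differential, regard $\mathfrak s=f\cdot\xi_1a_1\ox\dots\ox\xi_ka_k$ as a holomorphic vector-valued form on $U_S$. Leaving aside the telescope, the operators $D$ on the inputs act on it by
\[
\nabla=\dd_F+\sum_{i,p}\dd z^p_i\,(\del_{z^p_i}+T_{p,i}).
\]
For small $x$ put $\Psi(\mathfrak s)=Y\bigl(\mathfrak s(x+z)\bigr)$, a form in $x$ and $z$. Since $\mathfrak s$ is holomorphic, Lemma \ref{lem: Y} gives
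\[
\Psi(\nabla\mathfrak s)=\Bigl(\dd_z+\dd_F+\sum_p\dd x^p(\del_{x^p}+T_p)\Bigr)\Psi(\mathfrak s).
\]
Pair this with $\kappa(\alpha)$ and set $x=0$. The term $\dd_z$ gives the boundary of $\kappa(\alpha)$, and the other terms give $D$ on the output. This says that $\dd\phi_\kappa=\phi_{\dd\kappa}$.

Finally, composing $\phi_\kappa$ with $\iota$ at an input or at the output gives $\phi_\kappa$ for the new radii. So the differential of $\Theta$ is matched with that of $\Tel F$. The last assertion is clear from \eqref{eq: action}.
\end{proof}

By Propositions \ref{prop: c} and \ref{prop: action}, $\M[2n-1]$ is an $L_\infty$ algebra in the analytic operad. Its operations $\ell_k$ are the precise form of \eqref{eq: rough}. No assumption on energy has been used so far.

\section{Proof of the main theorem}\label{sec: proof}

\subsection{Transfer to bounded weights}\label{sec: transfer}
Suppose now that $F$ has positive energy, with bound $N$. Replacing $F_r$ by $F_r^{\geq N}$ in the definition of $\M$ gives a radial subcomplex $i:\M_+\to\M$. It is bounded below.

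\begin{lem}\label{lem: contraction}
There are unary operations $\pi:\M\to\M_+$ and $h:\M\to\M$, with $\pi$ closed, such that $\pi i=1$ and $1-i\pi=[D,h]$. On the part of top degree in $\Lambda$, the operation $\pi$ is the projection onto $\Tel F^{\geq N}$.
\end{lem}
\begin{proof}
Choose integers $\rho(r)>r$, increasing with $r$, such that $F_r^{<N}\to F_{\rho(r)}^{<N}$ is null-homotopic. On $\bigoplus_rF_r^{<N}$, let $G$ be the operator equal to $1+\iota+\dots+\iota^{\rho(r)-r-1}$ on the $r$-th summand. On that summand,
\[
(1-\iota)G=1-\iota^{\rho(r)-r},\qquad G(1-\iota)=1-\sum_{l=\rho(r)-r}^{\rho(r+1)-r-1}\iota^l .
\]
Every power of $\iota$ on the right is null-homotopic. So $1-\iota$ is a homotopy equivalence, and all the maps and homotopies involved are unary operations. Its cone $\Tel F^{<N}$ therefore has a contraction $h_0$ which is a unary operation.

On the quotient $\M/\M_+=\Lambda\ox\Tel F^{<N}$ we have $[D,h_0]=1+R$. Here $R$ commutes with $D$ and raises the degree in $\Lambda$, so it is nilpotent. Thus $h_0(1+R)^{-1}$ is a contraction of the quotient. Using the splitting of $F_r$, regard it as an operation $h$ on $\M$ which vanishes on $\M_+$. Then $1-[D,h]$ takes values in $\M_+$ and is the identity there, so it defines $\pi$. In top degree in $\Lambda$ we have $D=\dd_{\Tel}$ and $h=h_0$, which gives the last claim.
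\end{proof}

After the usual modification of $h$, which does not change $\pi$, we may assume $hi=0$, $\pi h=0$ and $h^2=0$. The homotopy transfer theorem \cite{Berglund} then gives an $L_\infty$ structure $(\ell^+_k)$ on $\M_+[2n-1]$, together with $\infty$-morphisms $i_\infty$ and $\pi_\infty$ extending $i$ and $\pi$. All their components are finite sums of composites of $i$, $\pi$, $h$ and the $\ell_k$. For example,
\[
\ell_2^+=\pi\,\ell_2(i,i),\qquad\ell_3^+=\pi\,\ell_3(i,i,i)-\sum\pi\,\ell_2\bigl(h\,\ell_2(i,i),\,i\bigr),
\]
where the sum is over the three pairs of inputs. The theorem is usually stated for complexes. It holds in any dg coloured operad over $\CC$, since identities between composites can be checked on a free algebra with infinitely many generators of each colour, where the operad acts faithfully.

We define
\[
\A(F)=(L_{\M_+})_\D[2n-1],
\]
with the operations $(\ell_k^+)^\alg$. By Proposition \ref{prop: alg} this is a homotopy chiral algebra, and its operations commute with translations and preserve weights.

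The complex $L_\M$ is the algebraic de Rham complex of $(\Tel F)^{\rm fin}\ox\O_X$ with the connection $\del_p+T_p$. For any left $\D$-module $\mathcal N$, the complex induced from its de Rham complex is a resolution of $\mathcal N\ox_\O\omega[-n]$. Also $(\Tel F)^{\rm fin}\to V$ is a quasi-isomorphism commuting with the $T_p$. So we obtain quasi-isomorphisms
\[
\A(F)\xrightarrow{\ i\ }(L_\M)_\D[2n-1]\xrightarrow{\ \varepsilon\ }V\ox\oms .
\]
The first is a homotopy equivalence by Lemma \ref{lem: contraction}, since unary operations act on $L_M$ for every radial complex $M$. This proves the opening statements of Theorem \ref{thm: main}.

\subsection{Independence of choices}
Let $f:F\to F'$ be a morphism, and make arbitrary choices of $c$, $N$ and $h$ for each of the two algebras. By Proposition \ref{prop: action}, $f$ gives a strict morphism $\M(F)\to\M(F')$ if the first family of currents is used on both sides. By Proposition \ref{prop: c} there is an $\infty$-morphism $j_\infty$, with unary component the identity, from that structure on $\M(F')$ to the one defined by the second family. The composite
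\[
\pi'_\infty\circ j_\infty\circ f\circ i_\infty
\]
is an analytic $\infty$-morphism between bounded below radial complexes. Proposition \ref{prop: alg} turns it into an $\infty$-morphism $\A(F)\to\A(F')$. Its unary component $\pi'fi$ induces the natural map on cohomology, because $i'\pi'$ is homotopic to the identity. If $f$ is the identity, we get an $\infty$-quasi-isomorphism. This proves part (1).

\subsection{The binary bracket}\label{sec: binary}
States of weight less than $N$ are exact, so we may take $a,b\in F_r^{\geq N}$ with $r$ an integer. They lie in the radial subcomplex $\M_r=\Lambda\ox v_rF_r^{\geq N}$ of $\M_+$. The entries of $c_2$ with input $v_r\ox v_r$ form a cycle in $\Tel_sK(r,r|s)$. By the proofs of Lemma \ref{lem: forget} and Proposition \ref{prop: homology}, this cycle is homologous to $v_s\cdot\nu\Sigma^\sigma$ for large $s$. Hence the restriction of $\ell_2^+$ to $\M_r$ is homotopic to $\nu\,\pi\,v_s\,\phi_{\Sigma^\sigma}$. The homotopy is an analytic operation between bounded below complexes, so it algebraizes. We may therefore compute with this simpler operation.

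Write $\dd^nx=\dd x^1\cdots\dd x^n$. The classes $a\,\dd\mathbf z$ and $b\,\dd\mathbf z$ are represented by $\dd^nx\,v_ra$ and $\dd^nx\,v_rb$. On $\Sigma$ we have $z_2=0$, and so the forms in \eqref{eq: action} multiply to
\[
\dd^n(x+z_1)\wedge\dd^n(x+z_2)=\dd^nz\wedge\dd^nx .
\]
The output is thus of top degree in $\Lambda$, where $\pi$ only discards terms of weight less than $N$. For a polynomial $G$ on $X^2$, the value of the operation on $G\tau$ and these two inputs is therefore
\[
\pm\nu\,\pi\,v_s\,\dd^nx\int_\Sigma G(x+z,x)\,\sigma^*\tau\wedge\dd^nz\wedge Y(a,b)=\pm\sum_\beta\frac{(\del_{z_1}^\beta G)|_\Delta}{\beta!}\,\pi\bigl(\dd^nx\,v_s\,a_{z^\beta\tau}b\bigr).
\]
The discarded terms are exact. By Lemma \ref{lem: induced}(1), this is the formula of part (2).

\subsection{The unit chiral algebra}\label{sec: unit}
For $F=\CC$ take $N=0$. Then $\M_+=\M$ and $L_\M=\Omega^\bullet_X\ox\Theta$. We shall extend $\varepsilon:\A(\CC)\to\oms$ to an $\infty$-morphism.

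We first compare the binary brackets on the propagator $P=\Vol/(z^1\cdots z^n)$, where $\Vol$ is the volume form of the simplex. The residue bracket takes the value $\pm\int\Vol$ on it. On the other hand,
\[
\int_\Sigma\sigma^*P\wedge\dd^nz=\int_\Sigma\sigma^*\Vol\wedge\frac{\dd z^1}{z^1}\cdots\frac{\dd z^n}{z^n}=\pm(2\pi i)^n\int\Vol .
\]
Indeed, $\sigma$ induces a map from the simplex $\Sigma/(S^1)^n$ to $\triangle_{n-1}$ which preserves faces, and so has degree $\pm1$. By \S\ref{sec: binary} we can fix the sign of $\nu$ so that the two brackets agree on $P\,\dd\mathbf z\boxtimes\dd\mathbf z$.

Let $\mathcal H(k)$ be the complex of $k$-ary chiral operations from $\A(\CC)[1]$ to $\oms[1]$ which commute with translations and preserve weights. All chiral operations on $\oms$ have these two properties \cite[\S7.2]{FGY}. So the obstruction to finding the $k$-ary component of our $\infty$-morphism is an $S_k$-invariant class in $H^1(\mathcal H(k))$.

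To compute this group, use the centre of mass $x$ and relative coordinates $y$ on $X^k$. Then $\Delta_*\omega=\CC[x]\,\dd^nx\ox\CC[\lambda_y]$, with $y$ acting by $\del/\del\lambda_y$. We also have $\TS^k\ox_\O L_\M^{\boxtimes k}=\CC[x]\ox Z$, where $Z$ is the translation-invariant part. The source of a chiral operation is induced from this module. So an element of $\mathcal H(k)$ is a weight-preserving $\CC[y]$-linear map $Z\to\dd^nx\ox\CC[\lambda_y]$.

Such a map is determined by its constant term, which is an arbitrary functional $\chi$ on the part $Z_{-n}$ of weight $-n$. Explicitly, the map is $m\mapsto\dd^nx\ox\sum_\beta\chi(y^\beta m)\lambda_y^\beta/\beta!$. Right multiplication by a derivative kills constant terms. Hence, up to a shift, $\mathcal H(k)$ is the dual of the complex $Z_{-n}$, whose differential is the sum of $\dd_u$, the de Rham differential and that of $\Theta^{\ox k}$.

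Now $Z=\Lambda\ox Z'\ox\Theta^{\ox k}$, where $Z'$ is the de Rham complex, in the variables $y$, of the translation-invariant part of $\TS^k$. Since $\TS^k$ represents the direct image of $\O_{\Conf_k}$, Grothendieck's comparison theorem gives $H(Z')=H^*(\Conf_k;\CC)$. This cohomology has weight zero, because the Euler vector field acts null-homotopically. So
\[
H(Z_{-n})=\dd^nx\ox H^*(\Conf_k;\CC).
\]
A functional on $\dd^nx\ox H^d$ is an operation of degree $2n(k-1)-d$. Invariant classes occur only for $d=0$ and $d=2n-1$, so they have degree one only if $k=2$ and $d=2n-1$.

That group is one-dimensional. It is detected by evaluation on the cocycle $P\,\dd^nz_1\,\dd^nz_2\ox v_1\ox v_1$, since the residue bracket is closed and does not vanish there. For $k=2$ the obstruction is the difference of the two brackets, which vanishes on this cocycle by our choice of $\nu$. So all obstructions vanish. Together with part (1), this proves part (3) and completes the proof of Theorem \ref{thm: main}. \qed

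\section{Examples of higher chiral algebras}\label{sec: examples}

\subsection{A criterion for positive energy}
Let $\DD^d_r$ be the polydisc of radius $r$ in $\CC^d$. We write $\Omega_c^{0,*}$ for compactly supported Dolbeault forms. In this subsection they may have either smooth or distributional coefficients. The \emph{moments} of a form $\alpha$ are the numbers $\int\zeta^\beta\alpha\wedge\dd^d\zeta$. The moment indexed by $\beta$ depends only on the component of $\alpha$ of weight $d+|\beta|$.

\begin{lem}\label{lem: cauchy}
For $r<s$, the inclusion $\iota:\Omega_c^{0,*}(\DD^d_r)\to\Omega_c^{0,*}(\DD^d_s)$ is homotopic, by a bounded equivariant homotopy, to a map which kills every form whose moments vanish. In particular, $\iota$ is null-homotopic in weights less than $d$.
\end{lem}
\begin{proof}
Let $d=1$. Choose a radial function $\chi$, compactly supported in $\DD_s$ and equal to $1$ near the closure of $\DD_r$. Let $G$ be the Cauchy transform, from $(0,1)$-forms to functions, so that $\delb G\alpha=\alpha$ and $G\delb f=f$. Put $h=\chi G$ on $(0,1)$-forms and $h=0$ on functions. Then $\mathsf p=\iota-[\delb,h]$ vanishes on functions, and $\mathsf p\alpha=-\delb\chi\cdot G\alpha$. For $z$ in the support of $\delb\chi$, the Cauchy kernel $1/(z-\zeta)$ expands in powers of $\zeta/z$. So $\mathsf p\alpha$ depends only on the moments of $\alpha$.

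For general $d$, let these operators act in one variable at a time. Then $\sum_l\mathsf p^{\ox(l-1)}\ox h\ox\iota^{\ox(d-l)}$ is a homotopy between $\iota$ and $\mathsf p^{\ox d}$, and $\mathsf p^{\ox d}\alpha$ depends only on the moments of $\alpha$.
\end{proof}

\begin{prop}\label{prop: criterion}
Let $F$ be a holomorphic prefactorization algebra. Suppose that there are decompositions $F_r=\bigoplus_{j\geq0}F_r^j$, as graded convenient spaces with $S^1$-action, such that:
\begin{enumerate}[(i)]
\item $\dd_F$ and $\iota$ send $F^j$ into $\bigoplus_{j'\leq j}F^{j'}$;
\item as $r$ varies, the $j$-th graded piece is an equivariant direct summand of the system of complexes $\bigl(\Omega_c^{0,*}(\DD_r^{nk_j})\ox E_j,\ \delb\bigr)$, for some $k_j\geq0$ and some finite-dimensional graded representation $E_j$ of $S^1$;
\item there is an $N$ such that, for all $j$, the weights of $E_j$ are at least $N-nk_j$.
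\end{enumerate}
Then $F$ has positive energy. Condition \textup{(iii)} is automatic if only finitely many $j$ occur.
\end{prop}
\begin{proof}
Given $r<s$, choose radii $r=r_1<r_2<\dots<s$. The map $F_r^{<N}\to F_s^{<N}$ factors through the telescope of the sequence $F_{r_l}^{<N}$. So it is enough to find a bounded contraction of this telescope.

By Lemma \ref{lem: cauchy}, the transition maps $\iota$ are null-homotopic on each graded piece. There $1-\iota$ is homotopic to the identity, so its cone has a bounded contraction. Let $h_0$ be the direct sum of these contractions. For the full differential we have $[\dd,h_0]=1+R$, where $R$ commutes with $\dd$ and lowers $j$. A bounded set lies in finitely many summands, so the series for $(1+R)^{-1}$ is finite on it. Thus $h_0(1+R)^{-1}$ is a bounded contraction.
\end{proof}

\subsection{Kac--Moody algebras, vector fields and free fields}
Let $\ee$ be a finite-dimensional graded representation of $S^1$ with weights at least $-n$. Suppose that $\mathcal L=\Omega^{0,*}\ox\ee$ is an $L_\infty$ algebra with differential $\delb$, whose other brackets are holomorphic polydifferential operators with constant coefficients. Let $\theta$ be a Chevalley--Eilenberg cocycle of degree one on the compactly supported sections $\mathcal L_c$, whose components are integrals of such operators against $\dd^nz$. We assume that the brackets and $\theta$ are $S^1$-invariant.

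The \emph{twisted factorization envelope} \cite[Chapter 3]{CG1} is
\[
F_r=\bigoplus_{k\geq0}\bigl(\Omega_c^{0,*}(\DD_r^{nk})\ox\ee[1]^{\ox k}\bigr)_{S_k},
\]
with smooth coefficients. Its differential is the sum of $\delb$ and the terms defined by the brackets and by $\theta$.

\begin{cor}\label{cor: envelope}
The twisted factorization envelope is a unital holomorphic prefactorization algebra of positive energy. Hence it determines a homotopy chiral algebra on $\AA^n$. If $\ee$ is concentrated in degree zero, then $H(V)$ has a filtration with
\[
\operatorname{gr}H(V)\cong\Sym\bigl(\CC[T_1,\dots,T_n]\ox\ee[1-n]\bigr).
\]
\end{cor}
\begin{proof}
The maps $m_z$ translate their inputs and multiply them in the symmetric algebra. They are cochain maps because the brackets and $\theta$ vanish on sections with disjoint supports. Let $T_p$, $\bar T_p$ and $\eta_p$ be the derivations extending $-\del_{z^p}$, $-\del_{\bar z^p}$ and minus the contraction with $\del_{\bar z^p}$.

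The contraction is a derivation of the wedge product and commutes with holomorphic derivatives, so it commutes with the brackets. It annihilates $\theta$, since there are no nonzero forms of type $(0,n+1)$. Hence $[\dd_F,\eta_p]=\bar T_p$. The other conditions of Definition \ref{def: pfa} are clear. The brackets and $\theta$ lower $k$, so Proposition \ref{prop: criterion} applies with $j=k$ and $N=0$.

By Lemma \ref{lem: cauchy}, the moments identify the cohomology of the weight spaces of $\Omega_c^{0,*}(\CC^d)$ with $\CC[T_1,\dots,T_d][-d]$. So the spectral sequence of the filtration of $V$ by $k$ starts from the stated symmetric algebra. If $\ee$ lies in degree zero, then $\Sym^k$ lies in degree $k(n-1)$. The differentials lower $k$ and raise the degree, so they vanish.
\end{proof}

\begin{exmp}[Higher Kac--Moody algebras]
Let $\ee=\g$ be a finite-dimensional Lie algebra, in weight zero. Each invariant polynomial $\theta\in\Sym^{n+1}(\g^*)^\g$ gives the cocycle
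\[
\int\theta(\alpha_0\wedge\del\alpha_1\wedge\dots\wedge\del\alpha_n)
\]
of \cite{FHK,GW1}. We obtain a homotopy chiral algebra on $\AA^n$ for every level $\theta$. Its cohomology has a Poincar\'e--Birkhoff--Witt basis in the translates of currents of degree $n-1$ and weight $n$.
\end{exmp}

\begin{exmp}[Vector fields]
Let $\ee$ be the span of $\del_{z^1},\dots,\del_{z^n}$, in weight one, with the Lie bracket of vector fields. For $\theta=0$, or any cocycle of the above form, we obtain a chiral algebra of Virasoro type. Its generators have degree $n-1$ and weight $n+1$.
\end{exmp}

\begin{exmp}[Free fields]
Let $\ee=\ee_0\oplus\ee_0^*[n-1]$ be abelian, with the two summands in weights $0$ and $-n$, and let $\theta(\alpha,\alpha')=\int\dd^nz\,\langle\alpha,\alpha'\rangle$. We obtain the $\beta\gamma$ or $bc$ system on $\AA^n$, according to the grading of $\ee_0$.
\end{exmp}

\begin{rem}[Interacting theories]
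The quantum observables of a perturbative holomorphic theory \cite{CG2} are filtered by the order in $\hbar$ and the polynomial degree. The finite quotients of this filtration are iterated extensions of summands of complexes of distributional forms $\Omega_c^{0,*}(\DD_r^{nk})\ox E$, since the interaction and the BV Laplacian act triangularly. This is the finite case of Proposition \ref{prop: criterion}. So whenever these quotients carry the structure of Definition \ref{def: pfa}, Theorem \ref{thm: main} gives a tower of homotopy chiral algebras and $\infty$-morphisms. We do not address here the existence of quantizations with these symmetries, which can be obstructed by anomalies; see \cite{Williams}.
\end{rem}

\appendix

\section{Conventions for vector spaces and \texorpdfstring{$\D$}{D}-modules}\label{sec: conventions}

\subsection{Convenient vector spaces}
A convenient vector space is a Hausdorff locally convex space which is Mackey complete; every complete space is one. Maps between such spaces are always required to be bounded, and graded spaces are treated degree by degree. We use the following facts from \cite{KM}.
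\begin{enumerate}[-]
\item The spaces $\Mult((E_i);E)$ are convenient, and composition is bounded.
\item Bounded multilinear maps are smooth.
\item Direct sums are convenient, and a bounded subset lies in finitely many summands.
\item Smooth vector-valued forms can be paired with compactly supported currents. The pairing is bounded and commutes with bounded linear maps.
\end{enumerate}

\begin{lem}\label{lem: extend}
Let $U\subset\CC^a$ and $U'\subset\CC^b$ be open, and let $E$ be convenient. Every bounded bilinear map $\Hol(U)\times\Hol(U')\to E$ extends uniquely to a bounded linear map $\Hol(U\times U')\to E$, and the extension is continuous. The same holds for more factors.
\end{lem}
\begin{proof}
Bounded multilinear maps on Fr\'echet spaces are continuous, and $\Hol(U\times U')$ is the completed projective tensor product of $\Hol(U)$ and $\Hol(U')$ \cite[Theorem 51.6]{Treves}. So there is a unique continuous extension with values in the completion of $E$. Every element of the tensor product has the form $\sum t_lf_l\ox f'_l$, with $\sum|t_l|<\infty$ and with bounded sequences $f_l$ and $f'_l$ \cite[Theorem 45.1]{Treves}. Its image lies in $E$ by Mackey completeness. For more factors, iterate.
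\end{proof}

\subsection{Induced \texorpdfstring{$\D$}{D}-modules}
Let $L$ be a complex of free $\O_X$-modules whose differential is a differential operator. Then $L_\D=L\ox_\O\D$ is a complex of right $\D$-modules, and $L$ is its quotient by the right action of the partial derivatives. Chiral operations between such modules are differential operators, as in \cite[\S2.1]{BD}. We spell this out in the polysimplicial model.

\begin{lem}\label{lem: induced}
\begin{enumerate}[(1)]
\item Chiral operations $\mu:((L_i)_\D)\to L_\D$ correspond bijectively to linear maps $\phi:\TS^I\ox_\O\boxtimes_iL_i\to L$ with the following property. For each $m$ there are finitely many $l_\beta\in L$ such that
\[
\phi(Gm)=\sum_\beta(\del^\beta G)|_\Delta\cdot l_\beta\qquad\text{for all polynomials $G$ on $X^I$.}
\]
One then has $\mu(m)=\sum_\beta l_\beta\ox\lambda^\beta$. The differential of $\phi$ is its commutator with $\dd_u$ and the differentials of $L_i$ and $L$, where derivatives act on $\TS^I$ as well as on $L_i$.
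\item Let $\phi$ and $\psi$ have arities $I/B$ and $B$. Let $m\in\TS^B\ox_\O\boxtimes_{i\in B}L_i$, and let $l_\beta$ be the coefficients of $\psi$ at $m$. Suppose that the poles and simplex variables of $\tau'\in\TS^I$ belong to edges not contained in $B$. Then
\[
(\phi\circ_B\psi)(\tau'm\ox\cdots)=\sum_\beta\pm\phi\bigl(\coll(\del^\beta\tau')\ox l_\beta\ox\cdots\bigr),
\]
with Koszul signs. Here $\coll$ sets $z_i=z_\star$ for $i\in B$ and collapses the simplices.
\end{enumerate}
\end{lem}
\begin{proof}
The source of $\mu$ is the $\D$-module induced from $\TS^I\ox_\O\boxtimes_iL_i$. So $\mu$ is the same as an $\O$-linear map from this module to $\Delta_*L_\D=L\ox\CC[\lambda^p_i]$. Identify $l\ox\lambda^\beta$ with the map $G\mapsto(\del^\beta G)|_\Delta\cdot l$. The $\O$-action then becomes precomposition with multiplication. Hence $\mu$ corresponds to $\phi(m)=\mu(m)(1)$, and $\mu(m)(G)=\phi(Gm)$. This gives the bijection.

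The map $\phi$ is the one induced by $\mu$ on the quotients by the right action of derivatives. In the quotient of a tensor product with $\TS^I$, the Leibniz rule gives
\[
\tau\ox m'\del^\beta\equiv\del^\beta\tau\ox m' .
\]
This identifies the differential. By \cite[\S4]{FGY}, a composite first applies the inner operation, then moves the variables $\lambda$ to the right by the Leibniz rule, and then applies $\coll$ and the outer operation. Each step is $\D$-linear, and so descends to the quotients. There $\tau'\ox l_\beta\lambda^\beta\equiv\del^\beta\tau'\ox l_\beta$, which gives (2).
\end{proof}

\end{document}
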